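\documentclass[a4paper,oneside,10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{examples}[proposition]{Examples}
\newtheorem{remark}[proposition]{Remark}

\def\R{\mathbb R}
\def\cS{\mathcal S}
\def\cA{\mathcal A}
\def\eps{\varepsilon}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dist}{dist}

\title{Morse theory, Bekka stratifications and half-links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Morse theory of Goresky and MacPherson is built on Whitney stratifications. Bekka's condition $(c)$ is weaker than Whitney's conditions and still gives topological triviality along the strata. D.~Trotman asked whether the theory can be made to work for tame $(c)$-regular stratifications.

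We answer this question. The fundamental theorem holds up to a stratum preserving homeomorphism, for every Morse function and even without tameness: crossing a critical point attaches the product of the tangential and normal Morse data. In the tame case, the normal Morse datum of a covector is independent of all choices. Unlike in the Whitney case, it can change along a stratum, even up to homotopy. We determine the possible changes: the half-link at a point contains the nearby half-links with a contractible quotient, and every pair of compact polyhedra with a contractible quotient occurs in a semialgebraic example with two strata.
\end{abstract}

\maketitle

\tableofcontents

\newpage
Stratified Morse theory studies a closed stratified subset $Z$ of a manifold $M$ through the sublevel sets
$Z_{\leq c}=\{z\in Z\mid f(z)\leq c\}$ of a smooth function $f$ on $M$.
For a Whitney stratification, Goresky and MacPherson (\cite{GM}) establish the three following facts.
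\begin{enumerate}[(A)]
\item The topological type of $Z_{\leq c}$ does not change between two critical values.
\item When $c$ crosses the value of a Morse point $p$, it changes by the attachment of a product of two pairs. The first is an ordinary handle in the stratum $S$ of $p$. The second, the \emph{normal Morse datum} $(J,K)$, is cut out in a slice transverse to $S$. The space $K$ is the (lower) \emph{half-link.}
\item The topological type of $(J,K)$ depends only on the connected component of $df(p)$ in the set of nondegenerate covectors along $S$ (\cite[Part~I, \S7.5]{GM}).
\end{enumerate}

\medskip
Whitney's condition $(b)$ may force strata that the topology does not see, as in the family of Brian\c con and Speder (\cite{BS}). K.~Bekka (\cite{Bekka}) introduced a weaker condition, $(c)$, which is still sufficient for Thom's first isotopy theorem; it is recalled in Definition~\ref{def:bekka}. In the problem list \cite{Problems}, D.~Trotman asks whether the Morse theory of Goresky and MacPherson can be made to work for tame $(c)$-regular stratifications, in place of tame Whitney stratifications.

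\medskip
Here is what is known. Fact (A) follows from Bekka's isotopy theorem. For Whitney stratifications, H.~King (\cite{King97}) and H.~Hamm (\cite{Hamm}) gave shorter proofs of (B). J.~Sch\"urmann (\cite{Schurmann}) developed the cohomological form of the theory, for constructible sheaves, under regularity conditions weaker than Whitney's. One can also refine a subanalytic $(c)$-regular stratification to a Whitney stratification and apply \cite{GM} to the functions that are Morse for the refinement. This gives (B) for generic functions. It does not give the product formula at a Morse point lying on one of the added strata of smaller dimension, and it does not compare the normal data across these strata. Our first result is (B) at every Morse point. It needs no tameness.

\begin{theorem}\label{thm:morse}
Let $Z\subset M$ be a closed set with a Bekka stratification, $f$ a smooth function on $M$ which is proper on $Z$, and $b<c$.
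\begin{enumerate}[i)]
\item If $Z\cap f^{-1}[b,c]$ contains no critical point, there is a stratified homeomorphism $Z_{\leq b}\cong Z_{\leq c}$.
\item Suppose that it contains exactly one critical point $p$, with $b<f(p)<c$, and that $p$ is a Morse point of index $\lambda$ on a stratum of dimension $s$. Let $(J,K)$ be any normal Morse datum of $f$ at $p$ and set
$$(A,B)=(D^\lambda\times D^{s-\lambda},\partial D^\lambda\times D^{s-\lambda})\times (J,K).$$
Then there are a stratified embedding $B\to Z\cap f^{-1}(b)$ and a stratified homeomorphism
$$Z_{\leq c}\cong Z_{\leq b}\cup_{B}A.$$
\end{enumerate}
\end{theorem}

We call a stratification \emph{tame} if it is locally definable in an o-minimal structure. This covers the semialgebraic, subanalytic and complex analytic cases. Tameness provides many Morse functions and makes the normal Morse datum canonical. It also gives a substitute for (C).

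\begin{theorem}\label{thm:tame}
Let $Z\subset M$ be a closed set with a tame Bekka stratification.
\begin{enumerate}[i)]
\item If $Z$ is compact, the Morse functions form an open dense subset of $C^\infty(M)$.
\item Let $\xi$ be a nondegenerate covector at a point $p$ of a stratum $S$. Up to stratified homeomorphism, the small normal Morse datum $(J_\xi,K_\xi)$ is independent of all choices and depends only on the component of $\xi$ among the nondegenerate covectors at $p$. The space $J_\xi$ is contractible.
\item For every covector $\eta\in T^*_SM$ close enough to $\xi$, there is a homeomorphism of $K_\xi$ with a compact polyhedron containing $K_\eta$ as a subpolyhedron, such that $K_\xi/K_\eta$ is contractible.
\end{enumerate}
In particular, the homotopy type of the suspension of $K_\xi$ is constant on each component of the set of nondegenerate covectors along $S$.
\end{theorem}

So the homology of the half-link is locally constant. Its homotopy type is not, and the next result shows that part iii) is the only restriction on it.

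\begin{theorem}\label{thm:jump}
Let $P'\subset P$ be a pair of nonempty compact polyhedra with $P/P'$ contractible. There exists a closed semialgebraic set $Z\subset\R^{n+2}$, homeomorphic to $\R^{n+1}$, with a Bekka stratification formed of a line $S$ and its complement, and a constant covector which is nondegenerate at every point of $S$, whose half-link has the homotopy type of $P$ at the origin and of $P'$ at all other points of $S$.
\end{theorem}

For instance, the half-link can be contractible at one point and have a fundamental group of order $120$ at all the others, see Example~\ref{ex:poincare}. The answer to Trotman's question is therefore positive for (A) and (B), while (C) is false and has to be replaced by Theorem~\ref{thm:tame}. In Proposition~\ref{prop:refinement}, we also compare a tame Bekka stratification with its refinements: the added strata of smaller dimension have contractible half-links.

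\medskip
As for the method, we use the continuous controlled vector fields of Bekka. We need them with side conditions, so we construct them in Section~\ref{sec:flows}. The proof of Theorem~\ref{thm:morse} surrounds the critical point by a box which is an isolating block in the sense of Conley (\cite{Conley}). As in the approaches of King and Hamm, $f$ is written as the sum of a tangential and a normal part. The radius of the box is chosen in the single slice through $p$ and is then kept fixed. Thus we never need radii that are uniform along the stratum, which is what condition $(b)$ would provide. Theorem~\ref{thm:jump} rests on a phenomenon found by King (\cite{King80}): a family of real isolated critical points can change its topological type without splitting.

\medskip
We use the following conventions. Smooth means $C^\infty$. The manifold $M$ has no boundary and is embedded as a closed submanifold of a Euclidean space, in which distances and limits of tangent spaces are taken. The product of pairs is $(X,X')\times(Y,Y')=(X\times Y,X'\times Y\cup X\times Y')$. The quotient $X/\emptyset$ is $X$ with a disjoint point.

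\section{Bekka stratifications}\label{sec:bekka}
\begin{quote}
We recall condition $(c)$ and extract the elementary consequences used in the rest of the text.
\end{quote}

\begin{definition}
A \emph{stratification} of a closed set $Z\subset M$ is a locally finite partition $\cS$ of $Z$ into smooth submanifolds, the \emph{strata.} We write $T_z$ for the tangent space at $z$ to the stratum of $z$, $S_k$ for the union of the strata of dimension $k$, and $Z_k=S_0\cup\dots\cup S_k$. A smooth map $\varphi$ to $\R^m$ is \emph{submersive at $z\in Z$} if $d\varphi(T_z)=\R^m$. A \emph{critical point} of a function is a point of $Z$ where it is not submersive.
\end{definition}

A subset of $Z$, or the product of such a subset with another space, is partitioned by the strata of $Z$. A map between such spaces is \emph{stratified} if it preserves the stratum to which each point belongs. We require neither the frontier condition nor the connectedness of the strata.

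\begin{definition}[\cite{Bekka}]\label{def:bekka}
A stratification is \emph{$(c)$-regular,} or is a \emph{Bekka stratification,} if each stratum $S$ has an open neighborhood $U_S$ in $M$ and a $C^1$ \emph{control function} $\rho_S\colon U_S\to[0,\infty)$ with $\rho_S^{-1}(0)=S$, such that, for every other stratum $X$,
\begin{enumerate}[(c1)]
\item the restriction of $\rho_S$ to $X\cap U_S$ has no critical point,
\item if $z_n\in X$ tends to $p\in S$ and $T_{z_n}\cap\ker d\rho_S$ tends to $\tau$, then $T_p\subset\tau$.
\end{enumerate}
\end{definition}

\begin{examples}
Whitney stratifications are $(c)$-regular (\cite{Bekka}). The Brian\c con--Speder family is $(c)$-regular along its parameter axis without being Whitney regular, see \cite{BK}. Directly from the definition, condition $(c)$ passes to open subsets and to the product $Z\times\R\subset M\times\R$.
\end{examples}

From now on, $Z$ carries a Bekka stratification.

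\begin{lemma}\label{lem:basic}
Let $z_n\in Z$ be a sequence converging to a point $p$ of a stratum $S$.
\begin{enumerate}[i)]
\item Every vector of $T_p$ is a limit of vectors of $T_{z_n}\cap\ker d\rho_S$. In particular, Whitney's condition $(a)$ holds.
\item If $\varphi_n\to\varphi$ in the $C^1$ topology near $p$ and $\varphi$ is submersive at $p$, then $\varphi_n$ is submersive at $z_n$ for large $n$.
\item If no $z_n$ is in $S$, then $\dim T_{z_n}>\dim S$ for large $n$. So each $Z_k$ is closed and each stratum of dimension $k$ is open in $S_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may argue on subsequences, and so suppose that the $z_n$ lie in one stratum and that the spaces $T_{z_n}\cap\ker d\rho_S$ converge. If this stratum is $S$, property i) is clear since $d\rho_S$ vanishes on $S$. If not, i) is (c2), and iii) follows with (c1). Property ii) is a consequence of i).
\end{proof}

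\begin{lemma}\label{lem:smooth}
Each $S_k$ has a control function $\rho_k$ which is smooth outside $S_k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}.iii), the neighborhoods $U_S$ of the strata of dimension $k$ can be chosen disjoint. This gives a control function $\rho$ for $S_k$ on an open set $U$. On $(Z\cap U)\setminus S_k$, the norm of $d\rho|_{T_z}$ is positive, and it is lower semicontinuous by Lemma~\ref{lem:basic}.i). It is therefore bounded below by a continuous function $\kappa\colon U\setminus S_k\to(0,1]$. Choose a smooth function $\rho_k$ on $U\setminus S_k$ with
$$|\rho_k-\rho|<\rho/2\quad\text{and}\quad |d\rho_k-d\rho|<\kappa\,\min(1/2,\dist(-,S_k)).$$
Its extension by zero is $C^1$ and satisfies (c1). The angle between the kernels of $d\rho$ and $d\rho_k$ in $T_z$ tends to zero when $z$ approaches $S_k$, which gives (c2).
\end{proof}

\section{Flows and walls}\label{sec:flows}
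\begin{quote}
We construct stratified flows subject to finitely many linear conditions. They give a version of Bekka's isotopy theorem with walls and a criterion for two closed subsets to be homeomorphic.
\end{quote}

\begin{definition}
A \emph{constraint} is a triple $(h,C,I)$, where $C\subset Z$ is closed, $h$ is a smooth function on a neighborhood of $C$ in $M$, and $I\subset\R$ is a point or an open interval. It is \emph{active} at the points of $C$, and it is an \emph{equality} if $I$ is a point. For a finite family of constraints, we set
$$\cA(z)=\{\zeta\in T_z\mid dh(\zeta)\in I \text{ for each constraint $(h,C,I)$ active at } z\}.$$
The family is \emph{regular} if, for each $z\in Z$, the set $\cA(z)$ is nonempty and the differentials of the equalities active at $z$ are linearly independent on $T_z$.
\end{definition}

We use the following form of Michael's selection theorem (\cite[Theorem~$3.1'''$]{Michael}): on a metrizable space, a lower semicontinuous map whose values are nonempty convex subsets of $\R^N$ has a continuous selection. The selection can be prescribed on a closed subset, since replacing the values there by those of a continuous selection keeps lower semicontinuity.

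\begin{proposition}\label{prop:flow}
For any regular family of constraints, there is a continuous vector field $v$ on $Z$, smooth on each stratum, with $v(z)\in\cA(z)$ for all $z$, which generates a continuous stratified local flow. A trajectory is defined as long as it stays in a compact subset of $Z$.
\end{proposition}

\begin{proof}
We begin with an observation. Let $z_n\to p$ and let $F_n\subset T_{z_n}$ be subspaces such that every vector of $T_p$ is a limit of vectors of $F_n$. Then:
\begin{itemize}
\item[$(\ast)$] for large $n$, the differentials of the equalities active at $z_n$ are independent on $F_n$, and every $\zeta\in\cA(p)$ is a limit of vectors of $\cA(z_n)\cap F_n$.
\end{itemize}
Indeed, for large $n$, a constraint active at $z_n$ is active at $p$. Choose vectors $e_i\in T_p$ dual to the differentials of the equalities active at $p$, and approximate $\zeta$ and the $e_i$ by vectors $\zeta_n$ and $e_{i,n}$ of $F_n$. Adding to $\zeta_n$ a combination of the $e_{i,n}$, with coefficients tending to zero, we satisfy these equalities exactly. The other constraints are open conditions. This proves $(\ast)$.

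\medskip\noindent
$\bullet$ \emph{Construction of $v$.} With $F_n=T_{z_n}$, property $(\ast)$ shows that $\cA$ is lower semicontinuous. So it has a continuous selection $v$. For $k=0,1,\dots$ in turn, we modify $v$ on $Z'=Z\setminus Z_{k-1}$, so that it becomes smooth on $S_k$ and satisfies $d\rho_k(v)=0$ on a closed neighborhood $V_k$ of $S_k$ in $Z'$. We then add $(\rho_k,V_k\setminus S_k,\{0\})$ to the family, which will be regular on $Z\setminus Z_k$.

At step $k$, the current family is regular on $Z'$ and $v$ is a selection of the current $\cA$. Set $\mu(z)=\min(1,\dist(z,Z_{k-1}))$. By Lemma~\ref{lem:basic}.i), we can apply $(\ast)$ at the points of $S_k$ with $F_n=T_{z_n}\cap\ker d\rho_k$. Hence $S_k$ has a closed neighborhood $V_k$ in $Z'$ such that, for $z\in V_k$, the set $\cA(z)\cap\ker d\rho_k$ contains a vector at distance less than $\mu(z)$ from $v(z)$, and the active equalities are independent on $T_z\cap\ker d\rho_k$. By (c1), the enlarged family is regular on $Z'\setminus S_k$.

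For $z\in Z'$, let $\cA'(z)$ be the set of $\zeta\in\cA(z)$ such that $|\zeta-v(z)|<\mu(z)$ and, if $z\in V_k$, $d\rho_k(\zeta)=0$. These sets are convex and nonempty. The map $\cA'$ is lower semicontinuous: at the points of $S_k$ we use $(\ast)$ as above, and elsewhere we use it for the enlarged family.

Each $p\in S_k$ has a neighborhood in $S_k$ with a smooth tangent field which equals $v(p)$ at $p$ and satisfies identically the equalities active at $p$. Near $p$, this field is a selection of $\cA'$. A partition of unity gives a smooth selection on $S_k$, and we extend it to a continuous selection on $Z'$. As it differs from $v$ by less than $\mu$, it fits continuously with $v$ on $Z_{k-1}$. This ends step $k$.

\medskip\noindent
$\bullet$ \emph{Integration.} Let $\gamma$ be a $C^1$ curve in $Z$ with $\gamma'=v(\gamma)$, and let $k$ be minimal such that $\gamma$ meets $S_k$. The set $\gamma^{-1}(S_k)=\gamma^{-1}(Z_k)$ is closed. It is also open, because $\rho_k\circ\gamma$ is constant near each of its points. So $\gamma$ stays in one stratum, where $v$ is smooth, and solutions are unique.

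Suppose that a trajectory stays in a compact set up to a finite time. It then extends to a $C^1$ solution at that time. The endpoint lies in the same stratum, so the trajectory can be continued.

Finally, let $z_n\to z$ and let the trajectory of $z$ be defined on $[0,t]$. Choose a compact neighborhood of its image in $Z$. The trajectories of the $z_n$, stopped at the frontier of this neighborhood, are uniformly Lipschitz. By Ascoli's theorem and uniqueness, they converge uniformly to the trajectory of $z$, and so are not stopped before time $t$ for large $n$. The same holds for negative times. Thus the flow has an open domain and is continuous.
\end{proof}

\begin{proposition}\label{prop:walls}
Let $\pi\colon O\to\R^s$ and $h_1,\dots,h_m\colon O\to\R$ be smooth maps on an open subset of $M$, let $C\subset\R^s$ be a product of compact intervals, and let $0\leq l\leq m$. Suppose that
$$E=\{z\in Z\cap O\mid \pi(z)\in C,\ h_j(z)\leq0\text{ for }j\leq l,\ h_j(z)=0\text{ for }j>l\}$$
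is compact and that, at each $z\in E$, the map formed of $\pi$ and of the $h_j$ vanishing at $z$ is submersive. Then, for $c\in C$, there is a stratified homeomorphism $E\cong C\times(E\cap\pi^{-1}(c))$ over $C$ which preserves each set $\{h_j=0\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}.ii), we may shrink $O$ around $E$ so that the hypothesis holds at every point of $Z\cap O$. Proposition~\ref{prop:flow} gives fields $v_1,\dots,v_s$ on $Z\cap O$, lifting the coordinate fields of $\R^s$, with $dh_j(v_i)=0$ on $\{h_j=0\}$. In each stratum, $\{h_j=0\}$ is a smooth hypersurface to which $v_i$ is tangent. So the flows preserve the sign of each $h_j$. A trajectory starting in $E$ stays in $E$, and is defined, as long as its image by $\pi$ stays in $C$. The composition of the $s$ flows is the required homeomorphism.
\end{proof}

Let $f$ be a smooth function. The set $Z^\circ$ of its noncritical points is open in $Z$. Let $\phi_t$ be a flow on $Z^\circ$ given by Proposition~\ref{prop:flow}, with $df(v)>0$. We say that a closed set $E\subset Z$ is \emph{descending} if, for each $z\in E\cap Z^\circ$, we have $\phi_{-t}(z)\in\Int E$ for all small $t>0$. Interiors and frontiers are taken in $Z$. For instance, each $Z_{\leq c}$ is descending.

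\begin{lemma}\label{lem:descending}
Let $E_0$ and $E_1$ be descending sets such that $E_0\subset\Int E_1$ and $E_1\setminus\Int E_0$ is a compact subset of $Z^\circ$. Then there is a stratified homeomorphism $(E_0,\Fr E_0)\cong(E_1,\Fr E_1)$.
\end{lemma}

\begin{proof}
Since $E_i$ is closed and descending, a backward trajectory starting in $E_i$ stays in it. It even lies in $\Int E_i$ at all negative times, because it does so at small negative times and the maps $\phi_t$ are open. So a trajectory meets $\Fr E_i$ at most once; it is in $\Int E_i$ before and outside $E_i$ after. The crossing time is thus a continuous function of the starting point, defined on an open set.

On the compact set $E_1\setminus\Int E_0$, the function $df(v)$ has a positive lower bound. Each trajectory therefore leaves this set in both directions, and
$$E_1\setminus\Int E_0=\{\phi_t(z)\mid z\in\Fr E_0,\ 0\leq t\leq\theta(z)\},$$
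with $\theta$ positive and continuous. Choose $t_0>0$ such that $\phi_{-t_0}$ is defined on the compact set $\Fr E_0$. On the trajectory of each $z\in\Fr E_0$, we stretch $[-t_0,0]$ linearly onto $[-t_0,\theta(z)]$, and we extend by the identity on the rest of $E_0$.
\end{proof}

\section{Normal Morse data}\label{sec:normal}
\begin{quote}
We define Morse points and normal Morse data as in \cite{GM}, stating explicitly the transversality conditions asked of the radii.
\end{quote}

\begin{definition}
Let $p$ be a point of a stratum $S$. A covector $\xi\in T^*_pM$ vanishing on $T_p$ is \emph{nondegenerate} if it does not vanish on any limit of spaces $T_{z_n}$ with $z_n\in Z\setminus S$ and $z_n\to p$. A critical point $p$ of $f$ is a \emph{Morse point} if $df(p)$ is nondegenerate and the Hessian of $f|_S$ at $p$ is nondegenerate. Its \emph{index} is that of this Hessian. A \emph{Morse function} is a smooth function, proper on $Z$, whose critical points are Morse points with distinct values.
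\end{definition}

\begin{definition}\label{def:probe}
Let $\xi$ be a nondegenerate covector at $p\in S$ and $s=\dim S$. A \emph{probe} for $\xi$ is a smooth map $(y,g,r)\colon U\to\R^s\times\R\times\R$, defined on an open neighborhood of $p$ in $M$ and vanishing at $p$, such that
\begin{itemize}
\item $dy(p)$ is an isomorphism on $T_p$, and $dg(p)=\xi$,
\item $r$ is positive outside $p$, its Hessian at $p$ is positive definite, and $\{r\leq\delta\}$ is compact for small $\delta$.
\end{itemize}
For $\delta,\eps>0$, we set
$$J(\delta,\eps)=Z\cap\{y=0,\ r\leq\delta,\ |g|\leq\eps\},\qquad K(\delta,\eps)=J(\delta,\eps)\cap\{g=-\eps\}.$$
The pair $(\delta,\eps)$ is \emph{admissible} if $\{r\leq\delta\}$ is compact and
\begin{enumerate}[(N1)]
\item $(y,g)$ is submersive at each point of $J(\delta,\eps)\setminus\{p\}$,
\item $(y,g,r)$ is submersive at each point of $J(\delta,\eps)\cap\{r=\delta\}$.
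\end{enumerate}
In this case, $(J(\delta,\eps),K(\delta,\eps))$ is a \emph{normal Morse datum.} It is a normal Morse datum \emph{of $f$ at $p$} if $g=f-f(p)$.
\end{definition}

Thus $\{y=0\}$ is a normal slice and $r$ plays the role of the square of the distance to $p$.

\begin{lemma}\label{lem:onto}
Let $(y,g,r)$ be a probe at $p\in S$. If $z_n\in Z\setminus S$ tends to $p$ and $T_{z_n}$ tends to $\tau$, then $(dy(p),dg(p))$ maps $\tau$ onto $\R^{s+1}$. In particular, $(y,g)$ is submersive at all points of $Z\setminus S$ near $p$.
\end{lemma}

\begin{proof}
The space $\tau$ contains $T_p$, whose image is $\R^s\times0$, and $dg(p)$ does not vanish on $\tau$.
\end{proof}

\begin{lemma}\label{lem:exist}
For any probe and almost every small $\delta$, the pair $(\delta,\eps)$ is admissible when $\eps$ is small enough.
\end{lemma}

\begin{proof}
Near $p$, the slice $\{y=0\}$ meets $S$ only at $p$. So (N1) holds for small $\delta$, by Lemma~\ref{lem:onto}, and the other strata meet $\{y=0,g=0\}$ in smooth manifolds near $p$. By Sard's theorem, almost every small $\delta$ is a regular value of $r$ on these manifolds. Then $(y,g,r)$ is submersive on the compact set $Z\cap\{y=0,g=0,r=\delta\}$, and Lemma~\ref{lem:basic}.ii) gives (N2) for small $\eps$.
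\end{proof}

\begin{lemma}\label{lem:transport}
Let $(y_t,g_t,r_t)$, $t\in[0,1]$, be a smooth family of probes on an open set $U$, at points $p_t\in S$, with a smooth family of admissible pairs $(\delta_t,\eps_t)$. Suppose that the corresponding data $(J_t,K_t)$ lie in a compact subset of $U$. Then $(J_0,K_0)$ and $(J_1,K_1)$ are stratified homeomorphic.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:walls} to $Z\times\R$, with $\pi=t$, the equations $y_t=0$ and the inequalities $r_t\leq\delta_t$, $\pm g_t\leq\eps_t$. At $(p_t,t)$ the inequalities are strict and $y_t$ is submersive. At the other points, the hypothesis comes from (N1) and (N2).
\end{proof}

In particular, if $(\delta,\eps)$ is admissible and $0<\eps'\leq\eps$, then $(\delta,\eps')$ is admissible and gives the same normal Morse datum, up to stratified homeomorphism.

\section{Tame stratifications}\label{sec:tame}
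\begin{quote}
For a tame stratification, all small radii are admissible at a given point and give the same datum. We then compare the data at two nearby points of a stratum.
\end{quote}

\begin{definition}
A stratification is \emph{tame} if each point of $Z$ lies in a chart of $M$ in which the traces of the strata are definable in an o-minimal expansion of the real field. Such a chart is called \emph{definable.}
\end{definition}

We use the standard properties of definable sets (\cite{Coste,vdD}): curve selection, local conic structure, triangulation of compact sets and of continuous functions on them, and the inequality $\dim(\overline X\setminus X)<\dim X$. In this section, the Bekka stratification of $Z$ is tame.

\begin{lemma}\label{lem:secant}
In a definable chart, let $z_n\in Z\setminus\{p\}$ tend to $p$, with $(z_n-p)/|z_n-p|\to\zeta$ and $T_{z_n}\to\tau$. Then $\zeta\in\tau$.
\end{lemma}

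\begin{proof}
If not, there are a stratum $X$ and $\alpha>0$ such that $p$ is adherent to the definable set of $z\in X\setminus\{p\}$ where $z-p$ makes an angle at least $\alpha$ with $T_z$. This set contains a definable $C^1$ arc tending to $p$. Along such an arc, the secant and the tangent lines have the same limit, a contradiction.
\end{proof}

\begin{proposition}\label{prop:independent}
For any probe at $p$ and every small $\delta$, the pair $(\delta,\eps)$ is admissible when $\eps$ is small enough. Up to stratified homeomorphism, the resulting datum depends only on the component of $dg(p)$ among the nondegenerate covectors at $p$.
\end{proposition}

\begin{proof}
Let $(y_t,g_t,r_t)$, $t\in[0,1]$, be a smooth family of probes at $p$. We claim that there is a neighborhood of $p$ in which, for every $t$, the map $(y_t,g_t)$ is submersive on $Z\cap\{y_t=0\}\setminus\{p\}$ and $(y_t,g_t,r_t)$ is submersive on $Z\cap\{y_t=0,g_t=0\}\setminus\{p\}$.

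Let $t_n\to t$ and $z_n\to p$, with $z_n\neq p$ and $y_{t_n}(z_n)=0$. For large $n$, the point $z_n$ is not in $S$. We work in a definable chart and may suppose that the limits $\zeta$ and $\tau$ of Lemma~\ref{lem:secant} exist. By Lemma~\ref{lem:onto}, $(y_{t_n},g_{t_n})$ is submersive at $z_n$ for large $n$, and
$$T_{z_n}\cap\ker d(y_{t_n},g_{t_n})\longrightarrow\tau\cap\ker d(y_t,g_t)(p).$$
If moreover $g_{t_n}(z_n)=0$, this limit contains $\zeta$. So $\zeta$ is the limit of vectors $\zeta_n$ of the left-hand side, and
$$\frac{dr_{t_n}(z_n)(\zeta_n)}{|z_n-p|}\longrightarrow \operatorname{Hess}_p r_t(\zeta,\zeta)>0.$$
This proves the claim. By compactness, there is $\delta_0>0$ with the following property: for any $\delta_1\in(0,\delta_0]$, one can find $\eps$ such that $(\delta,\eps)$ is admissible for all $t$ and all $\delta\in[\delta_1,\delta_0]$. By Lemma~\ref{lem:transport}, the datum is independent of $t$, $\delta$ and $\eps$.

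It remains to join two probes whose covectors are joined by a smooth path $\xi_t$ of nondegenerate covectors at $p$. Composing $y_1$ with a linear automorphism does not change the datum, so we may suppose that $dy_0=dy_1$ on $T_p$. We take convex combinations of the two probes on a small ball, and add to $g_t$ a linear function so that $dg_t(p)=\xi_t$.
\end{proof}

We call this pair the \emph{small normal Morse datum} of $\xi$ and denote it by $(J_\xi,K_\xi)$.

\begin{proposition}\label{prop:contractible}
The pair $(J_\xi,K_\xi)$ is triangulable and $J_\xi$ is contractible.
\end{proposition}

\begin{proof}
In a definable chart, we choose $y$ and $g$ affine and $r=|z-p|^2$. Then $J_\xi$ and $K_\xi$ are compact and definable. For small $\delta$, the set $Z\cap\{y=0,g=0,r\leq\delta\}$ is a cone with apex $p$. A triangulation of the function $|g|$ on $Z\cap\{y=0,r\leq\delta\}$ shows that this cone is a deformation retract of $J(\delta,\eps)$ for small $\eps$.
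\end{proof}

By condition $(a)$, the union $\Lambda$ of the conormal bundles $T^*_XM$ of the strata is closed. The set of degenerate conormal covectors is
\begin{equation}\label{eq:degenerate}
\Delta=\bigcup_{X\in\cS}\bigl(\overline{T^*_XM}\setminus T^*_XM\bigr).
\end{equation}
It is closed too, so nondegeneracy is an open condition in $T^*_SM$.

\begin{proposition}\label{prop:specialization}
Let $\xi$ be a nondegenerate covector at $p\in S$. For every $\eta\in T^*_SM$ close enough to $\xi$, there is a compact definable pair $(K,K')$ with $K\cong K_\xi$, $K'\cong K_\eta$ and $K/K'$ contractible.
\end{proposition}

\begin{proof}
In a definable chart, fix a linear map $\ell$ to $\R^s$ which is an isomorphism on $T_p$. To a covector $\eta$ at $q\in S$, close to $\xi$, we associate the probe
$$y=\ell(z-q),\qquad g=\eta(z-q),\qquad r=|z-q|^2.$$
Fix an admissible pair $(\delta,\eps)$ for the probe of $\xi$, giving $(J_\xi,K_\xi)$.

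\medskip\noindent
\emph{Claim: this pair is admissible for all $\eta$ near $\xi$.} Otherwise there are covectors $\eta_n\to\xi$, at points $q_n$, and points $z_n\neq q_n$ at which (N1) or (N2) fails. We may suppose that $z_n$ tends to a point $z\in J_\xi$. If $z\neq p$, this contradicts Lemma~\ref{lem:basic}.ii). If $z=p$, then for large $n$ the condition which fails is (N1), and $z_n\notin S$ because $\ell$ is injective on $S$ near $p$. This contradicts Lemma~\ref{lem:onto} and proves the claim.

\medskip
Take $\eta$ in a connected neighborhood of $\xi$ where the claim holds. For the probe of $\eta$, choose $\delta'<\delta$ and $\eps'\leq\eps$ such that $(\delta',\eps')$ is admissible and gives the small datum. Set
$$(J,K)=(J(\delta,\eps'),K(\delta,\eps')),\qquad (J',K')=(J(\delta',\eps'),K(\delta',\eps'))=(J_\eta,K_\eta).$$
By Lemma~\ref{lem:transport}, we have $(J,K)\cong(J_\xi,K_\xi)$. So $J'\subset J$ is a definable pair of contractible compact sets, and $J/J'$ is contractible.

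We now apply Proposition~\ref{prop:walls}, with $\pi=g$, to the shell $J\cap\{r\geq\delta'\}$. It is homeomorphic to $W\times[-\eps',\eps']$, where $W=K\cap\{r\geq\delta'\}$. Its intersection with $J'$ corresponds to $W'\times[-\eps',\eps']$, where $W'=K\cap\{r=\delta'\}$. Hence
$$K/K'=W/W'\simeq (W\times[-\eps',\eps'])/(W'\times[-\eps',\eps'])=J/J',$$
which is contractible.
\end{proof}

\section{Proofs of Theorems~\ref{thm:morse} and~\ref{thm:tame}}\label{sec:proofs}
\begin{quote}
We replace the two sublevel sets around a Morse point by descending sets which differ exactly by a box, and we identify this box with the product of the tangential and normal data.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:morse}]
Part i) is Lemma~\ref{lem:descending}, for a flow with the single constraint $df(v)>0$.

For ii), suppose $f(p)=0$. Let $S$ be the stratum of $p$ and let $(J,K)$ be defined by a probe $(y,f,r)$ and an admissible pair $(\delta,\eps)$. By the Morse lemma, after composing $y$ with a diffeomorphism of $\R^s$ fixing $0$, we can write $y=(y_-,y_+)\in\R^\lambda\times\R^{s-\lambda}$ with $f=|y_+|^2-|y_-|^2$ on $S$ near $p$. This does not change $(J,K)$. On the domain of the probe, we set
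$$u=|y_+|^2,\qquad w=|y_-|^2,\qquad G=f-u+w.$$
Then $G=f$ on the slice $\{y=0\}$ and $G=0$ on $S$ near $p$. The maps $(y,G)$ and $(y,f)$ are submersive at the same points, and so are $(y,G,r)$ and $(y,f,r)$.

\medskip\noindent
$\bullet$ \emph{The tube.} For $e>0$, let
$$\Theta=Z\cap\{r\leq\delta,\ |G|\leq4e,\ |y_i|\leq3\sqrt e\text{ for }1\leq i\leq s\}.$$
When $e$ decreases to $0$, these compact sets decrease to $J\cap\{f=0\}$. By (N1), (N2) and Lemmas~\ref{lem:basic}.ii) and~\ref{lem:onto}, the following properties hold for small $e$.
\begin{enumerate}[(T1)]
\item The map $(y,G)$ is submersive on $\Theta\setminus S$.
\item The map $(y,G,r)$ is submersive on $\Theta\cap\{r=\delta\}$.
\item The set $\Theta\cap S$ lies in an open subset of $S$ on which $y$ is a chart, $G=0$ and $r<\delta$.
\end{enumerate}
We fix such an $e$, with $e\leq\eps$, $b<-4e$ and $3e<c$. Define
\begin{align*}
A&=Z\cap\{r\leq\delta,\ u\leq e,\ w\leq e,\ |G|\leq e\},& B&=A\cap(\{w=e\}\cup\{G=-e\}),\\
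H^+&=Z\cap\{r\leq\delta,\ u\leq e,\ G\leq e,\ f\geq-3e\},& H^-&=H^+\cap(\{w\geq e\}\cup\{G\leq-e\}),
\end{align*}
and $E^\pm=Z_{\leq-3e}\cup H^\pm$. On $H^+$, we have $w\leq5e$, $G\geq-4e$ and $f\leq2e$. So $H^+$ is a compact subset of $\Theta$. On $A$, we have $f\geq-2e$. It follows that
\begin{equation}\label{eq:attach}
E^+=E^-\cup A\quad\text{and}\quad E^-\cap A=B.
\end{equation}
Notice also that $p\in\Int E^+$ and $p\notin E^-$.

\medskip\noindent
$\bullet$ \emph{The box is a product.} We apply Proposition~\ref{prop:walls} with $\pi=y$, the cube $C=[-\sqrt e,\sqrt e]^s$ and the inequalities $r\leq\delta$, $\pm G\leq e$. Its hypothesis holds by (T1) and (T2) outside $S$. It holds on $S$ by (T3), since the inequalities are strict there. The fiber over $0$ is $J(\delta,e)$. Restricting the trivialization to $\{w\leq e,\ u\leq e\}\subset C$, we get stratified homeomorphisms
\begin{equation}\label{eq:product}
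\begin{aligned}
(A,B)&\cong(D^\lambda\times D^{s-\lambda},\partial D^\lambda\times D^{s-\lambda})\times(J(\delta,e),K(\delta,e))\\
&\cong(D^\lambda\times D^{s-\lambda},\partial D^\lambda\times D^{s-\lambda})\times(J,K),
\end{aligned}
\end{equation}
the second one coming from Lemma~\ref{lem:transport}.

\medskip\noindent
$\bullet$ \emph{The sets $E^\pm$ are descending.} On the set $Z^\circ$ of noncritical points, we impose the constraint $df(v)>0$, together with
\begin{align*}
du(v)&>0\ \text{ on }H^+\cap\{u=e\},& dG(v)&>0\ \text{ on }H^+\cap\{|G|=e\},\\
dw(v)&<0\ \text{ on }H^+\cap\{w=e\},& dr(v)&>0\ \text{ on }H^+\cap\{r=\delta\}.
\end{align*}
There is no equality, so regularity means that each $\cA(z)$ is nonempty. This is clear outside $H^+$. At a point of $H^+\setminus S$, properties (T1) and (T2) give $\zeta\in T_z$ with
$$dy(\zeta)=(-y_-,y_+),\qquad dG(\zeta)=1,\qquad dr(\zeta)=1\ \text{ if } r(z)=\delta.$$
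Then $du(\zeta)=2u$, $dw(\zeta)=-2w$ and $df(\zeta)=2u+2w+1$. At a point of $H^+\cap S$ other than $p$, the constraints on $G$ and $r$ are not active, by (T3). There, the vector $\zeta\in T_z$ with $dy(\zeta)=(-y_-,y_+)$ satisfies the other constraints, since $df(\zeta)=2u+2w>0$.

Let $\phi_t$ be a flow given by Proposition~\ref{prop:flow}. A point of $Z_{\leq-3e}\cap Z^\circ$ moves backward into $\{f<-3e\}$, which is interior to $E^\pm$. At a point of $H^\pm\cap Z^\circ$ with $f>-3e$, each of the inequalities
$$r\leq\delta,\quad u\leq e,\quad G\leq e,\quad w\geq e,\quad G\leq-e$$
which is satisfied becomes strict at small negative times. So $E^+$ and $E^-$ are descending.

\medskip\noindent
$\bullet$ \emph{Conclusion.} The sets $E^-\setminus\Int Z_{\leq b}$ and $Z_{\leq c}\setminus\Int E^+$ are closed in the compact set $Z\cap f^{-1}[b,c]$ and do not contain $p$. Lemma~\ref{lem:descending} gives stratified homeomorphisms
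$$(Z_{\leq b},Z\cap f^{-1}(b))\cong(E^-,\Fr E^-)\quad\text{and}\quad E^+\cong Z_{\leq c}.$$
A point of $B$ moves forward into $\{w<e,\ G>-e,\ f>-3e\}$, so $B\subset\Fr E^-$. The result now follows from \eqref{eq:attach} and \eqref{eq:product}.
\end{proof}

\begin{remark}
Since the homeomorphisms are stratified, Theorem~\ref{thm:morse} restricts to any union of strata of $Z$, closed or not.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Part i) is proved by the argument of Pignoni (\cite{Pignoni}). The critical points of $f$ are all Morse points if and only if the section $df$ avoids the set $\Delta$ of \eqref{eq:degenerate} and is transverse to each $T^*_SM$. Over a compact set this is an open condition, since $\Lambda\setminus\Delta$ is a closed submanifold of $T^*M\setminus\Delta$. In a definable chart, consider the map $(z,\xi)\mapsto\xi-df(z)$. The image of $\Delta$ has measure zero, because $\dim\Delta<\dim M$. So have the critical values of the restrictions of this map to the $T^*_SM$. Thus the sum of $f$ and almost any linear function satisfies the condition in the chart. Finitely many such perturbations, cut off in charts covering $Z$, give density. The critical points are then finite in number, and we separate their values by adding a small function which is constant near each of them.

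Part ii) is contained in Propositions~\ref{prop:independent} and~\ref{prop:contractible}, and part iii) is Proposition~\ref{prop:specialization}. For the last assertion, if $K_\eta$ is empty, so is $K_\xi$. If not, the Puppe sequence exhibits the suspension $\Sigma K_\xi$ as the cofiber of a map $K_\xi/K_\eta\to\Sigma K_\eta$ with contractible domain. So $\Sigma K_\eta\simeq\Sigma K_\xi$.
\end{proof}

\section{Jumps of the half-link}\label{sec:jump}
\begin{quote}
We prove Theorem~\ref{thm:jump}. We first build a function without critical point on a punctured Euclidean space, with prescribed behaviors at the origin and at infinity. The set $Z$ is obtained from its rescalings.
\end{quote}

Let $P'\subset P$ be as in Theorem~\ref{thm:jump}. We embed $P$ as a subpolyhedron of the unit sphere $S^m\subset\R^n$, with $n=m+1$ and $m\geq\max(5,2\dim P+3)$. Let $Q$ and $Q'\subset\Int Q$ be smooth regular neighborhoods of $P$ and $P'$. We set
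$$W=Q\setminus\Int Q'\quad\text{and}\quad V=S^m\setminus\Int Q'.$$
The space $W/\partial Q'=Q/Q'\simeq P/P'$ is contractible. By general position, $V$ is simply connected and the pair $(Q,\partial Q)$ is $2$-connected.

\begin{lemma}\label{lem:function}
There is a smooth function without critical point on $S^m\times\R$ which equals $e^\tau h_1(\theta)$ for $\tau\ll0$ and $e^\tau h_0(\theta)$ for $\tau\gg0$, where $0$ is a regular value of $h_0$ and $h_1$, $\{h_1\leq0\}=Q'$ and $\{h_0\leq0\}$ is diffeomorphic to $Q$.
\end{lemma}

\begin{proof}
Choose $h_1$ with $\{h_1\leq0\}=Q'$ and without critical value in $[-2,2]$. We identify $h_1^{-1}[-2,2]$ with $\partial Q'\times[-2,2]$, so that $h_1$ is the projection. The function $\psi(x)=|x|\,h_1(x/|x|)$, $\psi(0)=0$, is a submersion on $\R^n\setminus\{0\}$.

The boundary of the manifold $\{|x|\leq1,\ |\psi|<2\}$ is $\partial Q'\times(-2,2)$. It has a collar whose lines lie in the levels of $\psi$. We glue $W\times(-2,2)$ along this boundary and extend $\psi$ by the second projection. We get a smooth manifold $Y$ on which $\psi$ is a submersion outside the origin.

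Let $\beta\colon W\to[0,2]$ be a smooth function supported in a collar of $\partial Q$ and depending only on the collar coordinate, with $\beta=2$ on $\partial Q$ and $d\beta\neq0$ where $\beta>0$. We view it as a function on $Y$, zero outside $W\times(-2,2)$, and set
$$D=\{\psi^2+\beta\leq1\}\subset Y.$$
At a point where $\psi^2+\beta=1$, either $\beta>0$ and the forms $d\psi$, $d\beta$ are independent, or $\beta=0$, $d\beta=0$ and $\psi=\pm1$. So $D$ is a compact manifold with boundary. In both cases, there is locally a field $\nu$ such that
\begin{equation}\label{eq:euler}
d\psi(\nu)=\psi\quad\text{and}\quad d(\psi^2+\beta)(\nu)>0.
\end{equation}
A partition of unity gives such a field on a neighborhood of $\partial D$.

The set $\{|x|\leq1,\ |\psi|\leq1\}$ is star-shaped, and the quotient of $D$ by this set has the homotopy type of $W/\partial Q'$. Hence $D$ is contractible. Its boundary is the union, along $\partial Q$, of
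$$\partial D\cap\{\psi\leq0\}\cong Q'\cup_{\partial Q'}W=Q\quad\text{and}\quad
\partial D\cap\{\psi\geq0\}\cong V\cup_{\partial Q'}W.$$
The second piece is simply connected, because $V$ is simply connected and the quotient by $V$ is contractible. As $(Q,\partial Q)$ is $2$-connected, $\partial D$ is simply connected.

The complement in $D$ of a small open ball around $0$ is thus a simply connected $h$-cobordism of dimension $n\geq6$. It is a product (\cite[Theorem~9.1]{Milnor}). With the uniqueness of collars, we get a diffeomorphism $D\setminus\{0\}\cong S^m\times(-\infty,\tau_0]$ which is given by $x=e^\tau\theta$ near the origin and sends $\nu$ to $\partial/\partial\tau$ near $\partial D$. By \eqref{eq:euler}, $\psi$ has the form $e^\tau h_0(\theta)$ near $\tau=\tau_0$. Since it has no critical point there, $0$ is a regular value of $h_0$. We extend $\psi$ by the same formula for $\tau\geq\tau_0$.
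\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
We write the function of Lemma~\ref{lem:function} as $e^\tau h(\theta,\sigma)$, with $\sigma=1/(1+e^{2\tau})$. Then $h$ extends smoothly to $S^m\times[0,1]$, with $h(-,0)=h_0$ and $h(-,1)=h_1$. The absence of critical points gives
\begin{equation}\label{eq:nocritical}
|d_\theta h|^2+\bigl(h-2\sigma(1-\sigma)\,\partial_\sigma h\bigr)^2>0\quad\text{on }S^m\times[0,1].
\end{equation}
We replace $h$ by a polynomial, close to it in the $C^1$ topology. This preserves \eqref{eq:nocritical} and the diffeomorphism types of $\{h(-,0)\leq0\}\cong Q$ and $\{h(-,1)\leq0\}\cong Q'$. For $t\in\R$ and $x\in\R^n\setminus\{0\}$, we set
$$F(t,x)=|x|\;h\Bigl(\frac{x}{|x|},\frac{t^4}{t^4+|x|^2}\Bigr),\qquad F(t,0)=0.$$
The function $F$ is continuous and semialgebraic, and it is smooth for $x\neq0$. With $\sigma=t^4/(t^4+|x|^2)$, the left-hand side of \eqref{eq:nocritical} is exactly $|\nabla_xF|^2$. So there is a constant $C>0$ such that, for $x\neq0$,
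\begin{equation}\label{eq:estimates}
|F|\leq C|x|,\qquad |\nabla_xF|\geq\frac1C,\qquad
|\partial_tF|\leq C\,\frac{|t|^3|x|^3}{(t^4+|x|^2)^2}\leq C|x|^{1/2}.
\end{equation}
Let $Z$ be the image of the closed embedding
$$j\colon\R\times\R^n\to\R\times\R\times\R^n,\qquad j(t,x)=(t,\,F(t,x),\,|x|\,x).$$
We denote by $(t,a,z)$ the coordinates in the target. The set $Z$ is semialgebraic. It is the union of the line $S=\{a=0,z=0\}$ and of the smooth manifold $X=j(\{x\neq0\})$.

\medskip\noindent
$\bullet$ \emph{Condition $(c)$.} Only the stratum $S$ has to be considered. The function
$$\rho(t,a,z)=|z|^2+\max(0,\,a^4-C^4|z|^2)^2$$
is $C^1$ and vanishes exactly on $S$. By \eqref{eq:estimates}, we have $\rho\circ j=|x|^4$, which gives (c1). The kernel of $d(\rho|_X)$ contains $\partial_tj=(1,\partial_tF,0)$. This vector tends to $(1,0,0)$ when $x\to0$, which gives (c2).

\medskip\noindent
$\bullet$ \emph{The covector $da$ is nondegenerate along $S$.} The vector $\nabla_xF/|\nabla_xF|^2$ is bounded, and the differential of $x\mapsto|x|\,x$ has norm at most $2|x|$. So the image of this vector by $dj$ tends to $(0,1,0)$ when $x\to0$. Every limit of tangent spaces to $X$ at a point of $S$ thus contains $(0,1,0)$.

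\medskip\noindent
$\bullet$ \emph{The half-links.} At the point $(t,0,0)$, we use the slice where the first coordinate is constant and the Euclidean distance. The half-link is then the image by $j(t,-)$ of
$$L_t=\{x\mid F(t,x)=-\eps,\ |x|\leq R\},\qquad 0<\eps\ll R\ll1.$$
For $t=0$, radial projection identifies $L_0$ with $\{h(-,0)\leq-\eps/R\}\cong Q\simeq P$.

Fix $t\neq0$ and set $F_\alpha(x)=|x|\,h(x/|x|,1-\alpha(1-\sigma))$ for $\alpha\in[0,1]$, so that $F_1=F(t,-)$. Both $1-\sigma$ and $|x|\,|\nabla_x\sigma|$ are $O(|x|^2)$, so $\nabla F_\alpha-\nabla F_0=O(|x|^2)$. For small $R$, the functions $F_\alpha$ have therefore no critical point in $0<|x|\leq R$, and $0$ is a regular value of their restrictions to $|x|=R$. For small $\eps$, the sets $\{F_\alpha=-\eps,\ |x|\leq R\}$ form a smooth family of compact manifolds with boundary, which avoid the origin. By Ehresmann's theorem, $L_t$ is diffeomorphic to the member with $\alpha=0$, that is, to $\{h(-,1)\leq-\eps/R\}\cong Q'\simeq P'$.
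\end{proof}

\begin{example}\label{ex:poincare}
Let $P'$ be the Poincar\'e homology sphere with an open ball removed, and let $P$ be the cone on $P'$. The quotient $P/P'$ is the suspension of an acyclic polyhedron, so it is contractible. The half-link given by Theorem~\ref{thm:jump} is contractible at the origin. At every other point of $S$, its fundamental group is the binary icosahedral group. Homology does not detect this change.
\end{example}

\section{Refinements}\label{sec:refinements}
\begin{quote}
We compare the normal Morse data of a tame Bekka stratification with those of a finer one, for instance a Whitney refinement.
\end{quote}

\begin{proposition}\label{prop:refinement}
Let $\cS$ and $\cS'$ be tame Bekka stratifications of $Z$ such that each stratum of $\cS$ is a union of strata of $\cS'$. Let $p\in S'\subset S$, with $S'\in\cS'$ and $S\in\cS$, and let $\xi$ be a covector at $p$ which is nondegenerate for $\cS'$, with small normal Morse datum $(J,K)$.
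\begin{enumerate}[i)]
\item If $\dim S'=\dim S$, then $\xi$ is nondegenerate for $\cS$, with the same small normal Morse datum.
\item If $\dim S'<\dim S$, then $(J,K)\cong(K\times[0,1],K\times\{0\})$ and $K$ is contractible.
\end{enumerate}
\end{proposition}

\begin{proof}
At each point, the tangent space for $\cS'$ is contained in the tangent space for $\cS$. In case i), the strata $S'$ and $S$ coincide near $p$. So $\xi$ is nondegenerate for $\cS$, and the two stratifications have the same probes for $\xi$.

In case ii), the strata of $\cS'$ which are open in $S$ have a dense union in $S$. Thus $T_pS$ is a limit of tangent spaces to strata of $\cS'$ other than $S'$, and $\xi$ does not vanish on it. Let $(y,g,r)$ be a probe for $\cS'$ defining $(J,K)$. For the stratification $\cS$, the map $(y,g)$ is submersive at $p$. By (N1) and (N2) for $\cS'$, it is submersive for $\cS$ on the rest of $J$, and $(y,g,r)$ is submersive on $J\cap\{r=\delta\}$. Proposition~\ref{prop:walls}, applied to $\cS$ with $\pi=g$, gives the product structure. As $J$ is contractible by Proposition~\ref{prop:contractible}, so is $K$.
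\end{proof}

\begin{remark}
For a complex analytic Whitney stratification, the half-link has the homotopy type of the complex link (\cite[Part~II]{GM}). So, when a complex analytic Bekka stratification is refined to a complex analytic Whitney stratification, each added stratum of smaller dimension has a contractible complex link. The examples of Theorem~\ref{thm:jump} are real. We do not know whether the homotopy type of the half-link can jump along a stratum of a complex analytic Bekka stratification.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bekka} K.~Bekka, \emph{C-r\'egularit\'e et trivialit\'e topologique}, Singularity theory and its applications, Part~I, Lecture Notes in Math., vol.~1462, Springer, 1991, pp.~42--62.

\bibitem{BK} K.~Bekka and S.~Koike, \emph{The Kuo condition, an inequality of Thom's type and (C)-regularity}, Topology \textbf{37} (1998), 45--62.

\bibitem{BS} J.~Brian\c con and J.-P.~Speder, \emph{La trivialit\'e topologique n'implique pas les conditions de Whitney}, C.~R. Acad. Sci. Paris S\'er.~A \textbf{280} (1975), 365--367.

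\bibitem{Conley} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics, vol.~38, Amer. Math. Soc., 1978.

\bibitem{Coste} M.~Coste, \emph{An introduction to o-minimal geometry}, Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.

\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Series, vol.~248, Cambridge University Press, 1998.

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Ergebnisse der Mathematik und ihrer Grenzgebiete (3), vol.~14, Springer, 1988.

\bibitem{Hamm} H.~A. Hamm, \emph{On stratified Morse theory}, Topology \textbf{38} (1999), 427--438.

\bibitem{King80} H.~C. King, \emph{Topological type in families of germs}, Invent. Math. \textbf{62} (1980), 1--13.

\bibitem{King97} H.~C. King, \emph{Topology of isolated critical points of functions on singular spaces}, Stratifications, singularities and differential equations, II, Travaux en Cours, vol.~55, Hermann, 1997, pp.~63--72.

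\bibitem{Michael} E.~Michael, \emph{Continuous selections. I}, Ann. of Math. (2) \textbf{63} (1956), 361--382.

\bibitem{Milnor} J.~Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{Pignoni} R.~Pignoni, \emph{Density and stability of Morse functions on a stratified space}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{6} (1979), 593--608.

\bibitem{Schurmann} J.~Sch\"urmann, \emph{Topology of singular spaces and constructible sheaves}, Monografie Matematyczne, vol.~63, Birkh\"auser, 2003.

\bibitem{Problems} \emph{Workshop on the Topology of Stratified Spaces: open problems}, Topology of stratified spaces, MSRI Publications, vol.~58, Cambridge University Press, 2011.

\end{thebibliography}

\end{document}
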